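# Breaking Multivariate Records: Rates, Tails, and a Strong Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider i.i.d. $d$-dimensional observations with independent continuous coordinates. Fill proved that the number $K_n$ of Pareto records broken by the $n$th observation, given that it sets a record, converges in distribution to a random variable $\mathcal K(d)$. We strengthen this theorem in three ways.

First, we expand the law of the entire configuration of broken records to all orders in $1/\ln n$, in total variation and with all moments. The distance to the limit has exact order $1/\ln n$. Second, we prove that the empirical distribution of the numbers of records broken converges almost surely, as conjectured by Fill and by Fill and Naiman. Third, for $d\ge3$ we find the limit of $\mathbb P(K_n\ge k\mid K_n\ge0)/\mathbb P(\mathcal K(d)\ge k)$ uniformly in $k$, and we show that

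$$\mathbb P(\mathcal K(d)\ge k)\sim\kappa_d\exp\left[-((d-1)!\,k)^{1/(d-1)}\right]\quad\text{as }k\to\infty,$$

with $\kappa_d$ explicit. We also obtain exact asymptotics for $\mathbb P(\mathcal K(d)\ge k)$ as $d\to\infty$.

## 1. Introduction and main result

Fix $d\ge2$, and let $X^{(1)},X^{(2)},\dots$ be independent random vectors in $\mathbb R^d$, each having i.i.d. Exponential$(1)$ coordinates. (Record counts have the same law for all continuous coordinate distributions.) Fill [6] showed that the number of records broken by a new record has a weak limit, and described it through a Poisson process. His theorem gives no rate of convergence. This paper determines the rate, the range over which the limit approximates the tail, and the behavior along a single sequence of observations.

**Notation.** We put $L:=\ln n$ and $t^+:=\max(t,0)$, and $\mathbb E(Y;E)$ means $\mathbb E[Y\mathbf 1(E)]$. For vectors, $x\prec y$ and $x\le y$ denote strict and weak inequality in every coordinate, and $\vee,\wedge$ act coordinatewise. We write $x_+:=\sum_jx_j$ and $\|x\|:=\sum_j|x_j|$.

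The variable $G$ is standard Gumbel, with density $\varphi(g)=e^{-g}\exp(-e^{-g})$ and mean $\gamma$ (Euler's constant). The variable $W$ is Exponential$(1)$, and $\Gamma_j$ is Gamma$(j,1)$. Positive constants $c,C$ depend only on $d$ and may change at each appearance.

A *configuration* is a finite set $\xi\subset(0,\infty)^d$, of size $|\xi|$. For a signed measure $\rho$ on configurations, set $\|\rho\|_{(r)}:=\int(1+|\xi|)^r\,|\rho|(d\xi)$.

The next two definitions follow [6].

**Definition 1.1.** (a) The observation $X^{(n)}$ is a *record* if no $i<n$ has $X^{(i)}\succ X^{(n)}$. The *killer* of a record is the first later observation that dominates it. A killer is necessarily a record.

(b) If $X^{(n)}$ is a record, let $\Xi_n$ be the set of differences $X^{(n)}-X^{(i)}$ over the records $X^{(i)}$ that it kills (or *breaks*), and let $K_n:=|\Xi_n|$. Otherwise let $K_n:=-1$.

(c) Let $R_{n,k}:=\#\{i\le n:K_i=k\}$ for $k\ge0$, and let $R_n:=\sum_{k\ge0}R_{n,k}$.

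**Definition 1.2.** For $g\in\mathbb R$, let $\Pi_g$ be a Poisson process in $\mathbb R^d$ with intensity measure

$$\nu_g(dy)=\mathbf 1(y\not\prec 0)\,e^{y_+-g}\,dy.$$

Let $\Xi_g$ be the set of minima of $\Pi_g$ that lie in $(0,\infty)^d$, and let $\mathcal K_g:=|\Xi_g|$. Given $G=g$, let $\Xi$ have the law of $\Xi_g$. Put $\mathcal K\equiv\mathcal K(d):=|\Xi|$.

After the reflection $y=(g/d,\dots,g/d)-z$, the main theorem of [6] states that $\mathcal L(K_n\mid K_n\ge0)\to\mathcal L(\mathcal K)$ weakly. To state our improvement, put

$$g_k:=((d-1)!\,k)^{1/(d-1)},\qquad \alpha:=1/\max(2,d-1).$$

**Theorem 1.3.** *The following hold as $n\to\infty$.*

**(i)** *There are signed measures $\rho_0=\mathcal L(\Xi),\rho_1,\dots,\rho_{d-1}$ such that, for every fixed $r\ge0$, each $\|\rho_j\|_{(r)}$ is finite and*

$$\Big\|\,n\,\mathbb P(K_n\ge0,\ \Xi_n\in\cdot\,)-\sum_{j=0}^{d-1}\frac{L^{d-1-j}}{(d-1-j)!}\,\rho_j\Big\|_{(r)}\le n^{-\alpha+o(1)}.\tag{1.1}$$

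*For $d\ge3$, the exponent $\alpha=1/(d-1)$ is best possible.*

**(ii)** *For every $r\ge0$ we have $\|\mathcal L(\Xi_n\mid K_n\ge0)-\mathcal L(\Xi)\|_{(r)}=O(1/L)$. In particular, all moments converge. Moreover, with $c_d>0$ given by (3.5),*

$$d_{\rm TV}\big(\mathcal L(K_n\mid K_n\ge0),\,\mathcal L(\mathcal K)\big)=c_d\,L^{-1}+O(L^{-2}).$$

**(iii)** *We have $\sum_k\operatorname{Var}R_{n,k}=O(L^d)$, and almost surely*

$$\sum_{k\ge0}\left|\frac{R_{n,k}}{R_n}-\mathbb P(\mathcal K=k)\right|\to0.$$

**(iv)** *If $d\ge3$, then*

$$\sup_{k\ge0}\left|\frac{\mathbb P(K_n\ge k\mid K_n\ge0)}{\mathbb P(\mathcal K\ge k)}-\left[\Big(1-\frac{(d-1)g_k}{L}\Big)^{+}\right]^{d-1}\right|\to0.$$

*Thus the relative error of the limiting tail tends to $0$ if and only if $k=o(L^{d-1})$.*

The denominator in (iv) is evaluated by our second theorem.

**Theorem 1.4.** *Fix $d\ge3$. As $k\to\infty$,*

$$\mathbb P(\mathcal K\ge k)\sim\kappa_d\,e^{-g_k},\qquad\text{where}\quad \kappa_3=\exp\Big(\frac14+\frac{\pi^2}{12}-\gamma\Big)\quad\text{and}\quad\kappa_d=e^{-\gamma}\ \text{ for }d\ge4.$$

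**Remark 1.5.** (a) For $d=2$ the limit is $\mathbb P(\mathcal K=k)=2^{-(k+1)}$; see [5], and [11] for a related result. Fill [5] also expands $\mathbb P(K_n=k)$ when $d=2$, with a smaller remainder than (1.1) gives, by a method specific to the plane. Part (ii) proves the "possible extension" proposed in [6, Section 2] and settles the convergence of moments, left open in [6, Section 4.1].

(b) Evaluating (iii) at the time of the $m$th record proves the Glivenko–Cantelli conjecture of [5, Section 4] for $d=2$. Together with the convergence $\mathbb P(\mathcal K(d)=0)\to1$ from [6], it also proves Conjecture 2.3 of Fill and Naiman [7].

(c) The tail bounds in [6] are

$$\exp[-O(k^{1/(d-1)})]\le\mathbb P(\mathcal K\ge k)\le\exp[-\Omega(k^{(d-1)/(d^2+d-3)})].$$

The lower bound is obtained there by making $G$ large. Theorem 1.4 closes the gap and shows that this mechanism is the dominant one.

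(d) Sun's dissertation [13] treats related problems on multivariate records. We have not had access to its text.

Section 2 explains the theorem informally. Section 3 proves (1.1) and parts (ii)–(iii). Section 4 proves Theorem 1.4, part (iv), and the optimality of $\alpha$. Section 5 concerns $d\to\infty$. Section 6 supplies a central limit theorem needed in Section 4 when $d=3$.

## 2. Informal proof of main theorem

We first collect some rigorous facts for later use.

**Remark 2.1.** (a) All moments of $\mathcal K$ are finite [6, Proposition 4.1].

(b) For $y\succ0$ we have $\nu_g\{z:z\prec y\}=e^{-g}(e^{\|y\|}-1)$. By the Mecke equation [10, Theorem 4.1], $\Xi_g$ therefore has intensity function

$$\exp(e^{-g})\,\varphi(g-\|y\|),\qquad y\succ0.\tag{2.1}$$

Integrating over $g$ gives

$$\mathbb E\sum_{y\in\Xi}f(y,\,G-\|y\|)=\int_{y\succ0}\int_{\mathbb R}f(y,u)\,e^{-\|y\|}\,e^{-u}\varphi(u)\,du\,dy.\tag{2.2}$$

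(c) Put $\bar g:=1+g^+$. The substitution $w=e^{-g}(e^r-1)$ shows that

$$m_j(g):=\exp(e^{-g})\int_0^\infty\frac{r^{j-1}}{(j-1)!}\varphi(g-r)\,dr=\frac{\mathbb E\,[\ln(1+e^gW)]^{j-1}}{(j-1)!}\le C\bar g^{\,j-1}\tag{2.3}$$

for $1\le j\le d$. The mean $m(g):=\mathbb E\,\mathcal K_g$ equals $m_d(g)$. Since $\ln(1+e^gW)=g+\ln(W+e^{-g})$ and $\mathbb E\ln W=-\gamma$,

$$m(g)=\frac{g^{d-1}}{(d-1)!}-(\gamma+o(1))\frac{g^{d-2}}{(d-2)!}\quad\text{as }g\to\infty.\tag{2.4}$$

The rest of this section is heuristic and is not used in the proofs. A new record at location $b$, with $\|b\|=L+g$, sees only the part of $\Xi_g$ lying below $b$. For a fixed configuration, the volume of the set of locations $b$ that retain a prescribed subset is eventually a polynomial in $L$. This suggests (1.1).

Next, $\mathcal K_g$ is concentrated near $g^{d-1}/(d-1)!$, so breaking $k$ records requires $g\approx g_k$, which has probability of order $e^{-g_k}$. The broken records then spread over the simplex $\{y\succ0:\|y\|\approx g_k\}$. This simplex fits below $b$ only if every coordinate of $b$ exceeds $g_k$. Such locations form a simplex of size $L+g_k-dg_k$, which accounts for the factor in (iv).

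## 3. Proof of (1.1) and of Theorem 1.3(ii)–(iii)

Write

$$M_n:=n\,\mathbb P(K_n\ge0,\ \Xi_n\in\cdot\,),\qquad A_k:=\{\xi:|\xi|\ge k\},\qquad \xi^b:=\{y\in\xi:y\prec b\}.$$

Give the simplex $S(s):=\{b\succ0:\|b\|=s\}$ the measure $db:=db_2\cdots db_d$. This measure is symmetric in the $d$ coordinates and has mass $(s^+)^{d-1}/(d-1)!$. For real $\ell$, define

$$\Phi_\ell(A):=\mathbb E\int_{S(\ell+G)}\mathbf 1(\Xi^b\in A)\,db.\tag{3.1}$$

### 3.1. Comparison with the Poisson model

The following proposition lets us work with $\Phi_L$ in place of $M_n$.

**Proposition 3.1.** (a) *We have $\|M_n-\Phi_L\|_{(0)}=O(n^{-1/2}L^{d-1})$.*

(b) *For all $k\ge0$,*

$$\Phi_{L-1}(A_k)-Ce^{-cn}\le M_n(A_k)\le\Phi_{L+1}(A_k)+Ce^{-cn}.$$

*Proof.* Let $\eta$ be a unit-rate Poisson process in $(0,\infty)\times(0,1)^{d-1}$. Put $B_t:=(0,t)\times(0,1)^{d-1}$ and $\pi(x):=\prod_jx_j$. Call a location $x$ *vacant* if no point $z\in\eta$ satisfies $z\prec x$. With logarithms taken coordinatewise, let

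$$\xi_t(x):=\{\ln z-\ln x:\ z\in B_t\text{ is a minimum of }\eta,\ z\succ x\},$$

$$F_t(A):=\int_{B_t}\mathbf 1(x\text{ is vacant},\ \xi_t(x)\in A)\,dx.$$

Let $T\sim\text{Gamma}(n,1)$ be the $n$th smallest first coordinate in $\eta$. Given $T$, the $n-1$ points in $B_T$ are i.i.d. uniform. Regard $x$, uniform in $B_T$, as an $n$th point. The map $z\mapsto-\ln(z_1/T,z_2,\dots,z_d)$ turns these points into our observations and reverses the order. Hence $\mathbb E(F_T(A)\mid T)=T\,\mathbb P(K_n\ge0,\Xi_n\in A)$, and so

$$\mathbb E\,F_T(A)=M_n(A).$$

Now take $t=e^\ell$ and substitute $x=(e^{\ell-b_1},e^{-b_2},\dots,e^{-b_d})$, with $g:=\|b\|-\ell$. Then $\pi(x)=e^{-g}$ and $\mathbb P(x\text{ is vacant})\,dx=\varphi(g)\,dg\,db$. Given vacancy, the map $z\mapsto\ln z-\ln x$ carries $\eta\cap B_t$ to a copy of $\Pi_g$ restricted to $\{y\prec b\}$. Restriction to a down-set does not affect which of its points are minima. Therefore

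$$\mathbb E\,F_{e^\ell}(A)=\Phi_\ell(A).$$

The function $F_t(A_k)$ is nondecreasing in $t$, and $F_t\le t$. Since $\mathbb E(T+n;\,|\ln(T/n)|>1)\le Ce^{-cn}$, part (b) follows.

For (a), let $t_\pm:=n\exp(\pm L/\sqrt n)$ and $D:=B_{t_+}\setminus B_{t_-}$. As $t$ ranges over $[t_-,t_+]$, the contribution of $x$ to $F_t(A)$ can change only if $x$ is a vacant location in $D$ or lies below a minimum of $\eta$ in $D$. By the Mecke equation, the expected volume of such $x$ is at most

$$\int_D(1+\pi(z))e^{-\pi(z)}\,dz=\int_{t_-}^{t_+}\!\int_0^1(1+tv)e^{-tv}\frac{(-\ln v)^{d-2}}{(d-2)!}\,dv\,dt=O(n^{-1/2}L^{d-1}).$$

Finally, $\mathbb P(T\notin[t_-,t_+])\le Ce^{-cL^2}$, so this event contributes $O(ne^{-cL^2})$ by Cauchy–Schwarz. Both bounds are uniform in $A$. ∎

### 3.2. The expansion and its first correction

*Proof of (1.1).* Let $v$ be the coordinatewise maximum of a configuration $\xi$, with $v=0$ if $\xi$ is empty. For $s\in\mathbb R$, define the signed measure

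$$Q(s,\xi;A):=\sum_{\emptyset\ne J\subseteq\{1,\dots,d\}}\int\mathbf 1(\xi^b\in A)\,\frac{\big(s-\sum_{i\in J}v_i-\sum_{i\notin J}b_i\big)^{|J|-1}}{(|J|-1)!}\prod_{i\notin J}db_i.\tag{3.2}$$

Here $b_i:=\infty$ for $i\in J$, and $b_i$ ranges over $(0,v_i)$ for $i\notin J$. The expression is a polynomial in $s$ of degree at most $d-1$.

If $s>\|v\|$, every $b\in S(s)$ has a nonempty set $J=\{i:b_i>v_i\}$, and the values of the coordinates in $J$ do not affect $\xi^b$. Integrating them out gives

$$Q(s,\xi;A)=\int_{S(s)}\mathbf 1(\xi^b\in A)\,db\qquad(s>\|v\|).\tag{3.3}$$

For every $s$, both sides of (3.3) are carried by subsets of $\xi$ and have total variation at most $C(1+|s|+\|v\|)^{d-1}$.

Define the measures $\rho_j$ by

$$\mathbb E\,Q(\ell+G,\Xi;\cdot)=\sum_{j=0}^{d-1}\frac{\ell^{d-1-j}}{(d-1-j)!}\,\rho_j.$$

Let $V$ be the coordinatewise maximum of $\Xi$. By (2.2), $\|V\|$ has all moments, as do $G$ and $\mathcal K$. So every $\|\rho_j\|_{(r)}$ is finite. The term with $|J|=d$ shows that $\rho_0=\mathcal L(\Xi)$.

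We next bound the probability that (3.3) does not apply. Put $t:=\ln(2L)$. By (2.2), the expected number of $y\in\Xi$ with $\|y\|>G+t$ is $(1+2L)n^{-2}$. If there is no such point and $\Xi\ne\emptyset$, then $\|V\|\le d(G+t)$. Consequently

$$\mathbb P(\|V\|\ge L+G)\le\frac{1+2L}{n^2}+\mathbb P(G\le-L)+\mathbb P\Big(G\ge\frac{L-dt}{d-1}\Big)\le n^{-1/(d-1)+o(1)}.$$

Hölder's inequality with arbitrarily high moments now gives

$$\|\Phi_L-\mathbb E\,Q(L+G,\Xi;\cdot)\|_{(0)}\le n^{-1/(d-1)+o(1)}.$$

Together with Proposition 3.1(a), this proves (1.1) for $r=0$.

For general $r$, note that

$$\Phi_{L+1}(A_k)\le\mathbb E[(L+1+|G|)^{d-1};\mathcal K\ge k],$$

and that $M_n(A_k)=0$ for $k\ge n$. Proposition 3.1(b) thus gives $\|M_n\|_{(p)}=O(L^{d-1})$ for each fixed $p$. The difference in (1.1) obeys the same bound. Apply $\|\rho\|_{(r)}\le\|\rho\|_{(0)}^{1-r/p}\|\rho\|_{(p)}^{r/p}$ with $p$ arbitrarily large. ∎

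*Proof of Theorem 1.3(ii).* On $\{\mathcal K\ge k\}$, let $Y_{i,k}$ be the $k$th smallest $i$th coordinate in $\Xi$, with $Y_{i,0}:=0$. We compute $\rho_1(A_k)$ from (3.2). On this event, the full set $J$ contributes $G-\|V\|$, and the set omitting only $i$ contributes $V_i-Y_{i,k}$. Off this event, all contributions vanish. By symmetry,

$$\rho_1(A_k)=\mathbb E(G-d\,Y_{1,k};\ \mathcal K\ge k).$$

In particular, $\rho_1$ has total mass $\gamma$. Dividing (1.1) by the total mass of $M_n$, we obtain

$$\mathcal L(\Xi_n\mid K_n\ge0)=\rho_0+\frac{d-1}{L}(\rho_1-\gamma\rho_0)+O(L^{-2})\tag{3.4}$$

in every norm $\|\cdot\|_{(r)}$. This yields (ii), with

$$c_d=\frac{d-1}{2}\sum_{k\ge0}|a_k-a_{k+1}|,\qquad a_k:=\mathbb E(G-\gamma-d\,Y_{1,k};\ \mathcal K\ge k).\tag{3.5}$$

To see that $c_d>0$, observe that $a_0=0$, whereas (2.2) gives

$$\sum_{k\ge1}a_k=\mathbb E\sum_{y\in\Xi}(G-\|y\|-\gamma)=\int(u-\gamma)e^{-u}\varphi(u)\,du=-1.\qquad∎$$

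### 3.3. The strong law

*Proof of Theorem 1.3(iii).* Let $R^{(j)}_{n,k}$ be the analogue of $R_{n,k}$ for the sequence $X^{(1)},\dots,X^{(n)}$ with $X^{(j)}$ deleted. It does not depend on $X^{(j)}$, so the Efron–Stein inequality [4, Theorem 3.1] gives

$$\operatorname{Var}R_{n,k}\le\sum_{j=1}^n\mathbb E\,(R_{n,k}-R_{n,k}^{(j)})^2.\tag{3.6}$$

Deleting a nonrecord changes neither the set of records nor their killers. Suppose instead that $X^{(j)}$ is a record, and let $D_j$ be the number of observations that become records when it is deleted. An old record keeps its killer unless that killer was $X^{(j)}$. Hence the only observations whose values $K_i$ can be affected are:

- $X^{(j)}$ and its killer;
- the $D_j$ new records and their killers;
- the new killers of the $K_j$ records formerly killed by $X^{(j)}$.

It follows that

$$\sum_k|R_{n,k}-R_{n,k}^{(j)}|\le2(2+K_j+2D_j)\,\mathbf 1(K_j\ge0).\tag{3.7}$$

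By (1.1), $\sum_{j\le n}\mathbb E[(2+K_j)^2;K_j\ge0]=O(L^d)$.

To control $D_j$ we treat time as an extra coordinate, the device of concomitants also used in [6, 8]. Take $n$ observations in dimension $d+1$ and sort them by decreasing last coordinate. Their first $d$ coordinates are distributed as $X^{(1)},\dots,X^{(n)}$. Then $X^{(j)}$ is a record exactly when the corresponding $(d+1)$-vector is a maximum of all $n$ vectors. In that case, $D_j$ counts the maxima of the other $n-1$ vectors that it dominates. Let $K_n'$ denote $K_n$ in dimension $d+1$. Exchangeability and (1.1) in that dimension give

$$\sum_{j\le n}\mathbb E(D_j^2;K_j\ge0)=n\,\mathbb E\big((K_n')^2;K_n'\ge0\big)=O(L^d).$$

With (3.6)–(3.7), this proves that $\sum_k\operatorname{Var}R_{n,k}=O(L^d)$. The same argument gives $\operatorname{Var}R_n=O(L^d)$, since deletion changes $R_n$ by at most $(1+D_j)\mathbf 1(K_j\ge0)$.

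Summing (1.1) over time shows that

$$\mathbb E\,R_{n,k}=(\mathbb P(\mathcal K=k)+o(1))\frac{L^d}{d!},\qquad \mathbb E\,R_n\sim\frac{L^d}{d!}.$$

Along $n=\lceil e^i\rceil$, Chebyshev's inequality bounds the probability of a deviation $\varepsilon L^d$ by $O(i^{-d})$, which is summable. Both counts are nondecreasing in $n$. So the Borel–Cantelli lemma and interpolation give $R_{n,k}/R_n\to\mathbb P(\mathcal K=k)$ almost surely, for each $k$. Scheffé's lemma completes the proof. ∎

## 4. Tail probabilities for $\mathcal K$ and $K_n$

### 4.1. Concentration for the number of minima

The tail estimates rest on the following bound.

**Proposition 4.1.** *Let $g\in\mathbb R$, let $B\subseteq(0,\infty)^d$ be Borel, and put $N:=|\Xi_g\cap B|$. Then*

$$\operatorname{Var}N\le C\bar g^{\,d-1},\qquad \mathbb E\,e^{\theta(N-\mathbb EN)}\le\exp(C\theta^2\bar g^{\,d-1})\quad\text{for }0\le\theta\le c.$$

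We reveal the points in order of their coordinate sums. The corresponding filtration in the cube is used for Pareto counts by Bhattacharjee, Ilienko, Jin, and Molchanov [3], in a study of limit laws in growing dimension. The additional ingredient here is the pathwise estimate (4.2).

*Proof.* Let $\eta$ be the image of $\Pi_g$ under $z\mapsto z\vee0$. It is a Poisson process on $[0,\infty)^d\setminus\{0\}$ with intensity

$$\nu=e^{-g}\mu^{\otimes d},\qquad\mu(dx)=\delta_0(dx)+\mathbf 1(x>0)e^x\,dx.$$

Call $\|z\|$ the *level* of $z$. Under $\nu$, the level has density $e^{r-g}\sum_{j=1}^d\binom dj r^{j-1}/(j-1)!$.

Let $I(y)$ indicate that no point $z\ne y$ of $\eta$ satisfies $z\le y$. Almost surely, $N=\int_BI\,d\eta$. Put $\Lambda:=\int I\,d\nu$. By (2.3),

$$\mathbb E\,\Lambda=\sum_{j=1}^d\binom djm_j(g)\le C\bar g^{\,d-1}.$$

Both $N$ and $\Lambda$ are square-integrable, by the Mecke equations and the bound $\mathbb E\,I(y)I(y')\le[\mathbb E\,I(y)\,\mathbb E\,I(y')]^{1/2}$.

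We use the martingale representation of Last and Penrose [9], which applies because each level set is $\nu$-null. Let $\mathcal F_z$ be generated by the points of level less than $\|z\|$. Every square-integrable $F=F(\eta)$ satisfies

$$F-\mathbb EF=\int J_F\,d(\eta-\nu),\qquad J_F(z):=\mathbb E[F(\eta+\delta_z)-F(\eta)\mid\mathcal F_z],\tag{4.1}$$

and $\operatorname{Var}F=\mathbb E\int J_F^2\,d\nu$. For our two functionals, $J_\Lambda=-H$ and $J_N=I\mathbf 1_B-H_B$, where

$$H(z):=\int_{y\ge z}\mathbb E[I(y)\mid\mathcal F_z]\,\nu(dy)$$

and $H_B\le H$ is the same integral restricted to $B$. We claim that

$$H(z)\le C\,I(z)\,\big(1+(g-\|z\|)^+\big)^{d-1}.\tag{4.2}$$

Write $r=\|z\|$ and $\lambda=e^{r-g}$. Suppose that $y\ge z$ has exactly $j$ nonzero coordinates and has level $r+s$, with $s>0$. For $I(y)=1$ we need $I(z)=1$, which is an $\mathcal F_z$-measurable event. We also need $\eta$ to avoid $\{z'\le y:\|z'\|>r\}$. The normalized restriction of $\mu$ to $[0,y_i]$ is the law of $(y_i-W)^+$, so the latter set has $\nu$-measure at least

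$$\lambda e^s\,\mathbb P(\Gamma_j<s)=\lambda q_j(s),\qquad q_j(s):=\sum_{i\ge j}\frac{s^i}{i!}.$$

Summing over the possible supports of $y$, we get

$$H(z)\le I(z)\sum_{j=1}^d\binom dj\int_0^\infty\frac{s^{j-1}}{(j-1)!}\,\lambda e^s\,e^{-\lambda q_j(s)}\,ds.$$

Comparison at $0$ and at $\infty$ shows that $s^{j-1}e^s\le C(1+s)^{d-1}q_j'(s)$. Substitute $w=\lambda q_j(s)$, and note that

$$s\le C+\ln(1+q_j(s))\le C+\ln(1+w)+(g-r)^+.$$

Integration against $e^{-w}\,dw$ proves (4.2).

Put $\Lambda^*:=\Lambda+\bar g^{\,d-1}$. For $F\in\{\Lambda,N\}$ we have $J_F\le1$ and $J_F^2\le I+H^2$. Hence

$$\int J_F^2\,d\nu\le C\Lambda+C\int_0^{g^+}(1+g-r)^{2d-2}(1+r)^{d-1}e^{r-g}\,dr\le C_0\Lambda^*,$$

where $C_0$ depends only on $d$. Taking expectations gives the variance bound.

The integrand $J_F$ is bounded and predictable. So the expression

$$\exp\Big\{\theta\int J_F\,d(\eta-\nu)-\int(e^{\theta J_F}-1-\theta J_F)\,d\nu\Big\},$$

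with both integrals restricted to levels at most $r$, is a nonnegative martingale in $r$. Since $e^x-1-x\le x^2$ for $x\le1$, Fatou's lemma gives

$$\mathbb E\exp\{\theta(F-\mathbb EF)-C_0\theta^2\Lambda^*\}\le1,\qquad0\le\theta\le1.\tag{4.3}$$

First take $F=\Lambda$ and $\theta=\theta_0:=\min(1,1/(2C_0))$. This yields $\mathbb E\,e^{\theta_0\Lambda^*/2}\le\exp(C\bar g^{\,d-1})$. Then take $F=N$, with $2\theta$ in place of $\theta$. For small $\theta$, the Cauchy–Schwarz and Jensen inequalities give

$$\mathbb E\,e^{\theta(N-\mathbb EN)}\le\big(\mathbb E\,e^{4C_0\theta^2\Lambda^*}\big)^{1/2}\le\big(\mathbb E\,e^{\theta_0\Lambda^*/2}\big)^{4C_0\theta^2/\theta_0}\le\exp(C\theta^2\bar g^{\,d-1}).\qquad∎$$

### 4.2. The tail of the limit law

For the rest of Section 4, assume $d\ge3$ and write $h:=g_k$. Thus $k=h^{d-1}/(d-1)!$ and $h=o(k)$. Let $Z$ be standard normal and let $\sigma^2:=\frac12+\frac{\pi^2}6$. Put

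$$\psi(s):=\begin{cases}\mathbb P(\gamma+\sigma Z<s)&\text{if }d=3,\\ \mathbf 1(\gamma<s)&\text{if }d\ge4.\end{cases}$$

**Lemma 4.2.** (a) *For all large $k$,*

$$\mathbb P(\mathcal K_{h+s}\ge k)\le C\min(1,e^{2s})\ \text{ for }s\ge-h,\qquad\mathbb P(\mathcal K_g\ge k)\le Ce^{-ck}\ \text{ for }g\le0.$$

(b) *For each fixed $s\ne\gamma$, we have $\mathbb P(\mathcal K_{h+s}\ge k)\to\psi(s)$ as $k\to\infty$.*

*Proof.* (a) For $0\le g\le h$, we have $m(g)\le g^{d-1}/(d-1)!+Ch^{d-2}$ and $h^{d-1}-g^{d-1}\ge(h-g)h^{d-2}$. Thus, for $-h\le s\le0$,

$$k-m(h+s)\ge\Big(\frac{|s|}{(d-1)!}-C\Big)h^{d-2}.$$

Markov's inequality and Proposition 4.1, with $\theta=2(d-1)!\,h^{2-d}$, bound the probability by $\exp(-2|s|+C+Ch^{3-d})$. This suffices because $d\ge3$. For $g\le0$, use $m(g)\le C$ and a fixed small $\theta$.

(b) By (2.4),

$$m(h+s)-k=(s-\gamma+o(1))\frac{h^{d-2}}{(d-2)!}.$$

If $d\ge4$, the standard deviation of $\mathcal K_{h+s}$ is $O(h^{(d-1)/2})=o(h^{d-2})$, and Chebyshev's inequality applies. If $d=3$, use Proposition 6.1 below. ∎

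*Proof of Theorem 1.4.* By Lemma 4.2 and dominated convergence,

$$e^h\,\mathbb P(\mathcal K\ge k)=o(1)+\int_{-h}^\infty e^{-s}\exp(-e^{-h-s})\,\mathbb P(\mathcal K_{h+s}\ge k)\,ds\longrightarrow\int_{\mathbb R}e^{-s}\psi(s)\,ds.$$

The limit is $e^{-\gamma}$ for $d\ge4$, and it is $\mathbb E\,e^{-\gamma-\sigma Z}=e^{-\gamma+\sigma^2/2}$ for $d=3$. ∎

### 4.3. The tail at time $n$

**Lemma 4.3.** *If $\ell,k\to\infty$ and $h/\ell\to\tau\in[0,\infty]$, then*

$$\frac{(d-1)!\,e^h}{\ell^{d-1}}\,\Phi_\ell(A_k)\to\kappa_d\,\big[(1-(d-1)\tau)^+\big]^{d-1}.$$

*Proof.* Let $U$ be uniform on $S(1)$ and independent of $\Xi_g$. By (3.1),

$$\frac{(d-1)!}{\ell^{d-1}}\,\Phi_\ell(A_k)=\int_{-\ell}^\infty\Big(1+\frac g\ell\Big)^{d-1}\varphi(g)\,\mathbb P\big(|\Xi_g^{(\ell+g)U}|\ge k\big)\,dg.\tag{4.4}$$

By Lemma 4.2(a), the range $g\le0$ contributes $O(e^{-ck})=o(e^{-h})$.

*Case 1: $\tau<\infty$.* Substitute $g=h+s$ and multiply by $e^h$. By Lemma 4.2(a), the integrand is bounded by a constant multiple of $(1+|s|)^{d-1}e^{-|s|}$. Fix $s\ne\gamma$ and a value $u$ of $U$, and put $b=(\ell+g)u$.

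If $\min_iu_i>\tau/(1+\tau)$, then for some $\varepsilon>0$ every $b_i$ eventually exceeds $(1+\varepsilon)g$. By (2.1), the expected number of points of $\Xi_g$ with $\|y\|\ge(1+\varepsilon)g$ tends to $0$. Hence $\mathbb P(|\Xi_g^b|\ge k)\to\psi(s)$.

If $\min_iu_i<\tau/(1+\tau)$, then some $b_i$ is eventually less than $(1-\varepsilon)g$. Under the normalized intensity (2.1), $y/g$ converges in law to the uniform distribution on $S(1)$. Since $m(g)\sim k$, we get $\limsup\mathbb E|\Xi_g^b|/k<1$. The variance of $|\Xi_g^b|$ is $O(k)$ by Proposition 4.1, so $\mathbb P(|\Xi_g^b|\ge k)\to0$.

Because $\mathbb P(\min_iU_i>a)=[(1-da)^+]^{d-1}$, dominated convergence gives the limit

$$\kappa_d\,(1+\tau)^{d-1}\Big[\Big(1-\frac{d\tau}{1+\tau}\Big)^+\Big]^{d-1}=\kappa_d\,\big[(1-(d-1)\tau)^+\big]^{d-1}.$$

*Case 2: $\tau=\infty$.* For $0\le g\le2h$ and $b\in S(\ell+g)$, substituting $y=b-z$ in (2.1) gives

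$$\mathbb E|\Xi_g^b|\le e\int_{z\succ0}\varphi(\|z\|-\ell)\,dz=O(\ell^{d-1})=o(k).$$

Also $\bar g^{\,d-1}\le Ck$ in this range. Proposition 4.1 with a fixed small $\theta$ therefore gives $\mathbb P(|\Xi_g^b|\ge k)\le e^{-ck}$. So this range contributes $O(e^{-ck})$ to (4.4). The range $g>2h$ contributes $O(h^{d-1}e^{-2h})$. Both are $o(e^{-h})$. ∎

*Proof of Theorem 1.3(iv).* It is enough to treat an arbitrary sequence $k=k_n$. Passing to a subsequence, we may assume that one of three cases holds.

If $k$ is constant, apply (ii). If $k\ge n$, both terms in (iv) eventually vanish.

Otherwise $k\to\infty$, $k<n$, and $h/L\to\tau\in[0,\infty]$. Then $h\le C\sqrt n$, so the errors in Proposition 3.1(b) are $o(e^{-h})$. Apply Lemma 4.3 with $\ell=L\pm1$. Then divide by $M_n(A_0)\sim L^{d-1}/(d-1)!$ and use Theorem 1.4. ∎

*Proof that $\alpha$ is best possible.* Suppose that, for some $\beta>1/(d-1)$, there are polynomials $P_k$ of degree at most $d-1$ such that $M_n(A_k)=P_k(L)+O(n^{-\beta})$ uniformly in $k$. Put

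$$\widetilde P_k(x):=\frac{(d-1)!\,P_k(hx)}{h^{d-1}\,\mathbb P(\mathcal K\ge k)}.$$

Fix $u>1/\beta$, take $n=\lceil e^{uh}\rceil$, and let $k\to\infty$. Then $L/h\to u$ and $n^{-\beta}=o(e^{-h})$. Part (iv) and Theorem 1.4 give

$$\widetilde P_k(L/h)\to[(u-d+1)^+]^{d-1}.$$

Choose $d$ distinct values of $u$ in $(1/\beta,d-1)$, where this limit is $0$. Lagrange interpolation shows that all coefficients of $\widetilde P_k$ tend to $0$. This contradicts the limit $1$ at $u=d$. ∎

## 5. Asymptotics of $\mathcal L(\mathcal K(d))$ as $d\to\infty$

Fill [6] proved that $\mathbb P(\mathcal K(d)\ge1)=\exp[-\Theta(d)]$. The same conditioning on $G$ leads to exact asymptotics. Constants in this section do not depend on $d$.

**Theorem 5.1.** *For each fixed $k\ge1$, as $d\to\infty$,*

$$\mathbb P(\mathcal K(d)\ge k)\sim\Gamma(1+e)^{1/e}\,\frac{\Gamma(k-1/e)}{\Gamma(k)}\,(2\pi d)^{-1/(2e)}\,e^{-(d-1)/e}.$$

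*In particular, $\mathcal K(d)$ conditioned to be positive converges to the Sibuya distribution with parameter $1/e$.*

*Proof.* Let $h:=g_1$. By Stirling's formula,

$$h=\frac{d-1}e+\frac{\ln(2\pi d)}{2e}+o(1),\qquad\beta:=\frac{d-1}h\to e.$$

For $g=h+s\ge0$, (2.3) gives

$$m(g)=\mathbb E\Big[1+\frac{s+\ln(W+e^{-g})}{h}\Big]^{d-1}\le e^{\beta s}\,\mathbb E(1+W)^\beta.\tag{5.1}$$

For large $d$, it follows that $\mathbb P(\mathcal K_{h+s}\ge k)\le C\min(1,e^{2s})$ when $s\ge-h$. For $g<0$ we have $m(g)\le m(0)\le Ce^{-2h}$.

Fix $s$ and $R$, and let $N$ count the points of $\Xi_g$ with $\|y\|\le g+R$. Dominated convergence in (5.1) shows that

$$m(g)\to e^{es}\,\Gamma(1+e),\qquad\mathbb E\,N\to e^{es}\,\mathbb E(W^e;W\le e^R).$$

Let $y^{(1)},\dots,y^{(r)}$ be i.i.d. from the intensity (2.1), restricted to $\|y\|\le g+R$ and normalized. The multivariate Mecke equation [10, Theorem 4.4] gives

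$$\mathbb E\,[N(N-1)\cdots(N-r+1)]=(\mathbb E\,N)^r\;\mathbb E(e^\Delta;\ y^{(1)},\dots,y^{(r)}\text{ are incomparable}).$$

Here $\Delta$ is the sum of the $\nu_g$-measures of the sets $\{z\prec y^{(i)}\}$, minus the measure of their union. Thus

$$0\le\Delta\le\sum_{i<j}\exp(\|y^{(i)}\wedge y^{(j)}\|-g)\le r^2e^R.$$

By the calculation in (5.1), each $\|y^{(i)}\|-g$ converges in law. The directions of the $y^{(i)}$ are independent and uniform on $S(1)$, so they are normalized vectors of i.i.d. Exponentials. The law of large numbers gives $\|y^{(i)}\wedge y^{(j)}\|/g\to1/2$ in probability for $i\ne j$. Hence the points are incomparable with probability tending to $1$, and $\Delta\to0$ in probability.

By the method of moments, $N$ is asymptotically Poisson. Letting $R\to\infty$, we find that $\mathcal K_{h+s}$ converges in law to Poisson$(\Gamma(1+e)e^{es})$. Dominated convergence now gives

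$$e^h\,\mathbb P(\mathcal K\ge k)\to\int_{\mathbb R}e^{-s}\,\mathbb P\big(\Gamma_k\le\Gamma(1+e)e^{es}\big)\,ds=\Gamma(1+e)^{1/e}\,\mathbb E\,\Gamma_k^{-1/e}.$$

Since $\mathbb E\,\Gamma_k^{-1/e}=\Gamma(k-1/e)/\Gamma(k)$, the theorem follows. ∎

**Remark 5.2.** The upper bound in [6, Theorem 5.1] is printed in the arXiv version with base $0.623$. Its proof yields the base $e^{-1/e}=0.6922\ldots$, so the printed constant should be $0.693$. Theorem 5.1 above shows that $e^{-1/e}$ is the true base.

## 6. Dimension $d=3$

It remains to prove the limit theorem used in Lemma 4.2(b). Analogues for the number of maxima in a cube are known: see [1] for the variance and [2] for normal approximation. We adapt the dependency-graph method of [2] to our region.

**Proposition 6.1.** *If $d=3$, then $(\mathcal K_g-m(g))/g$ converges in distribution to $\sigma Z$ as $g\to\infty$, where $\sigma^2=\frac12+\frac{\pi^2}6$.*

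*Proof.* We begin with the variance. Put $\lambda(y):=e^{\|y\|-g}$ and $w:=e^{-g}$. The multivariate Mecke equation gives

$$\operatorname{Var}\mathcal K_g=m(g)+e^w(I_1-I_2)+(e^{-w}-1)m(g)^2,$$

where, integrating over $y,y'\succ0$ against $\nu_g\otimes\nu_g$,

$$I_1:=\iint_{\text{incomparable}}e^{-\lambda(y)-\lambda(y')}\big(e^{\lambda(y\wedge y')}-1\big),\qquad I_2:=2\iint_{y\prec y'}e^{-\lambda(y)-\lambda(y')}.$$

Use $s=\lambda(y\wedge y')$ as a variable. An incomparable pair has one of six patterns. In each, one vector exceeds $y\wedge y'$ in one coordinate and the other exceeds it in two. Write their $\lambda$-values as $sa$ and $sb$, respectively. With $\omega_g(s):=\frac12[(g+\ln s)^+]^2$, we obtain

$$I_1=6\int_0^\infty\omega_g(s)\,s\,(e^s-1)\int_1^\infty\!\!\int_1^\infty e^{-s(a+b)}\ln b\;da\,db\,ds,$$

$$I_2=\int_0^\infty\omega_g(s)\,s\int_1^\infty e^{-s(1+a)}(\ln a)^2\,da\,ds.$$

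The factors multiplying $\omega_g(s)$ grow at most like a power of $|\ln s|$ at $0$ and decay exponentially at $\infty$. For $g\ge1$ we have $2\omega_g(s)/g^2\le(1+|\ln s|)^2$. So dominated convergence gives

$$\frac{2I_1}{g^2}\to6\int_1^\infty\!\!\int_1^\infty\Big[\frac1{(a+b-1)^2}-\frac1{(a+b)^2}\Big]\ln b\;da\,db=6\int_1^\infty\frac{\ln b}{b(b+1)}\,db=\frac{\pi^2}2,$$

$$\frac{2I_2}{g^2}\to\int_1^\infty\frac{(\ln a)^2}{(1+a)^2}\,da=\frac{\pi^2}6.$$

Since $m(g)\sim g^2/2$, we conclude that $\operatorname{Var}\mathcal K_g\sim\sigma^2g^2$.

For normality, take $\eta$ and $\nu$ as in the proof of Proposition 4.1, and let

$$\Sigma:=\{z:\ g-14\ln g<\|z\|\le g+\ln(14\ln g)\}.$$

Let $N$ count the points $y\succ0$ of $\eta\cap\Sigma$ for which no other point $z$ of $\eta\cap\Sigma$ satisfies $z\le y$. Then $N=\mathcal K_g$ unless $\eta$ has a point below the slab $\Sigma$ or $\Xi_g$ has a point above it. By the level density and (2.1), each of these events has probability $O(g^{-12})$.

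Proposition 4.1 gives $\mathbb E\,\mathcal K_g^4=O(g^8)$. Also $N\le\eta(\Sigma)$, a Poisson variable with mean $O(g^2\ln g)$. By Cauchy–Schwarz, $\mathbb E(N-\mathcal K_g)^2\to0$. It therefore suffices to prove that $N$ is asymptotically normal, and we know that $v^2:=\operatorname{Var}N\sim\sigma^2g^2$.

Partition $[0,\infty)^3$ into half-open cubes of side $15\ln g$. Only $O(g^2)$ of them meet $\Sigma$. Let $N_Q$ be the contribution of cube $Q$ to $N$. It is bounded by a Poisson variable with mean $O(\ln^4g)$.

For large $g$, comparable points of $\Sigma$ are within $\ell^1$-distance $15\ln g$ of each other. Thus $N_Q$ depends only on the points in $Q$ and in the adjacent cubes, and the $N_Q$ have a dependency graph of bounded degree. For such a family, Stein's method [12, Section 3.2] bounds the Wasserstein distance between $(N-\mathbb EN)/v$ and $Z$ by

$$\frac{C}{v^3}\sum_Q\mathbb E|N_Q-\mathbb EN_Q|^3+\frac{C}{v^2}\Big(\sum_Q\mathbb E|N_Q-\mathbb EN_Q|^4\Big)^{1/2}=O\Big(\frac{\ln^{12}g}{g}\Big).$$

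This tends to $0$, as required. ∎
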